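\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vac}{\mathsf v}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}

\title{A short proof of columnar order for $2\times2$ hard squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadas and Peled proved that at high fugacity $\lambda$ the $2\times2$ hard-square model on $\Z^2$ has exactly four extremal periodic Gibbs measures, each ordered in columns or in rows, and they estimated the densities and correlations of these measures. We give a short proof of all of these results. Its main new step is an encoding of packings, obtained by scanning the lattice along diagonals, in which every position that has to be recorded is paid for by two uncovered faces. A single Peierls estimate then separates the four phases and controls their fine properties.

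Additionally, the bound on correlations between distinct columns is improved from $C\log\lambda/\sqrt\lambda$ to $C/\sqrt\lambda$.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of Hadas and Peled \cite{HP} that dense random packings of $2\times2$ squares on $\Z^2$ have \emph{columnar order}, together with their classification of the periodic Gibbs measures.

\subsection{The model}

A \textbf{configuration} is a function $\sigma:\Z^2\to\{0,1\}$ for which no two occupied sites (sites with $\sigma=1$) are at $\ell^\infty$-distance $1$. An occupied site $v$ carries the \textbf{tile} $T_v=v+[-1,1]^2$, so the condition says that tiles do not overlap.

Fix a \textbf{fugacity} $\lambda>0$. A probability measure on configurations is a \textbf{Gibbs measure} if, for each finite $\Lambda\subset\Z^2$ and conditionally on $\sigma$ outside $\Lambda$, every permitted completion has probability proportional to $\lambda^{\sum_{v\in\Lambda}\sigma(v)}$. It is \textbf{periodic} if it is invariant under a full-rank lattice of translations, and \textbf{extremal} if it is trivial on tail events.

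\subsection{Discussion and results}

In a perfect packing by columns, each column can slide on its own. The model therefore has uncountably many ground states, and order has to be selected by entropy. At large $\lambda$ the selected state resembles a family of independent columns, each interrupted by a gap about once in $\sqrt\lambda$ steps. The following two theorems make this precise. Here $C,c>0$ denote universal constants, and $\Theta(t)$ is a quantity between $ct$ and $Ct$.

\begin{thm}\label{thm:main}
For all $\lambda$ larger than some $\lambda_0<\infty$ there is a Gibbs measure $\mu_{(\ver,0)}$ with the following properties.
\begin{enumerate}
\item \emph{Invariance and extremality:} it is $(2\Z\times\Z)$-invariant and extremal, hence $(2\Z\times\Z)$-ergodic.
\item \emph{Columnar order:}
\[
\mu_{(\ver,0)}(\sigma(x,y)=1)=\begin{cases}\Theta(\lambda^{-1})&x\text{ even},\\ \frac12-\Theta(\lambda^{-1/2})&x\text{ odd}.\end{cases}
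\]
\item \emph{Decay of correlations:} if $\varphi,\psi$ take values in $[-1,1]$ and depend only on the sites of $A,B\subset\Z^2$ respectively, then
\begin{equation}\label{eq:decay}
|\Cov_{\mu_{(\ver,0)}}(\varphi,\psi)|\le\sum_{u\in A}\sup_{v\in B}\alpha(u,v),
\end{equation}
where, for $u=(x_u,y_u)$ and $v=(x_v,y_v)$,
\[
\alpha(u,v)=\min\Big\{Ce^{-c|x_u-x_v|-c|y_u-y_v|/\sqrt\lambda},\ \big(C/\sqrt\lambda\big)^{\mathbf 1_{x_u\ne x_v}}\Big\}.
\]
\end{enumerate}
\end{thm}

Let $\mu_{(\ver,1)}$ be the translate of $\mu_{(\ver,0)}$ by $(1,0)$, and let $\mu_{(\hor,i)}$ be the image of $\mu_{(\ver,i)}$ under $(x,y)\mapsto(y,x)$.

\begin{thm}\label{thm:main2}
For all sufficiently large $\lambda$, the properties in Theorem \ref{thm:main} determine $\mu_{(\ver,0)}$, and the periodic Gibbs measures are exactly the convex combinations of $\mu_{(\ver,0)}$, $\mu_{(\ver,1)}$, $\mu_{(\hor,0)}$ and $\mu_{(\hor,1)}$.
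\end{thm}

These are Theorems 1.1 and 1.2 of \cite{HP}, except that there the second term of $\alpha$ carries an extra factor $\log\lambda$. Hadas and Peled expected this factor to be unnecessary \cite[Remark 9.4]{HP}.

\subsection{Background and related works}

The columnar phase was studied in the physics literature before it was proved to exist; see, for instance, the high-fugacity expansion of Ramola and Dhar \cite{RD}. The only earlier proof that we know is that of \cite{HP}. He \cite{He1,He2,He3} has since applied its framework of ``strongly percolating sets'' to several liquid-crystal models of Heilmann and Lieb.

Our proof keeps the following ideas of \cite{HP}:
\begin{itemize}
\item detecting orientation by \emph{sticks} that cross the middle of a rectangle;
\item comparing with independent columns, and passing from the torus to periodic Gibbs measures in the chessboard estimate;
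\item charging a misplaced tile to four vacancies, and the final computation of the densities;
\item confining disagreement paths to single columns, in order to apply the method of van den Berg and Steif \cite{vdB,vdBS}.
\end{itemize}
No result of \cite{HP} is assumed. Apart from elementary properties of Gibbs measures, we quote two classical facts: the chessboard estimate on a torus (Proposition \ref{prop:chess}) and the connectivity of boundaries in $\Z^2$ (Lemma \ref{lem:timar}).

\subsection{Proof overview}

\textbf{Counting packings.} Give each uncovered face, or \emph{vacancy}, the weight $\eps=\lambda^{-1/4}$. Independent columns have free energy of order $\eps^2$ per face. The heart of the matter is that packings without long sticks have much less.

We reveal a packing one diagonal at a time. Apart from $O(1)$ bits per vacancy, only the positions of certain vacancies, the \emph{seeds}, need to be recorded. Each seed has a private neighbouring vacancy, so it costs $\eps^2$. If there are no long sticks, then a third vacancy lies nearly in line with the seed, and this gives the required gain. Recording only the decisions of a greedy scan is a familiar device in counting independent sets \cite{KW}; the point here is that scanning along diagonals makes the vacancies pair up.

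This argument (Lemmas \ref{lem:code} and \ref{lem:count}) replaces Sections 4.2 and 4.3 of \cite{HP}. Those sections classify the components formed by sticks and vacancies, count their degrees of freedom by planar topology, enumerate planar graphs, and treat the margins of the rectangles by a separate surgery.

\textbf{One Peierls estimate.} We cut the plane into cells of constant width and of height a large multiple of $\sqrt\lambda$, and list three local defects. Cells near a defect are rare, and the same bound holds jointly with prescribed vacancies (Proposition \ref{prop:rare}). This one estimate gives the four phases, the $O(\lambda^{-1})$ density and the exponential decay. The calculus of strongly percolating sets, the chessboard seminorms and the ergodic decomposition are not needed. The induction over Peierls arguments in \cite[Lemma 7.3]{HP} becomes a union bound.

\textbf{Removing the logarithm.} To leave its column, a disagreement path needs a misplaced tile in one sample and a vacancy-free stretch in the other. These two events are independent.

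\subsection{Reader's guide}

Part \ref{part:one} proves the basic estimate, Proposition \ref{prop:basic}. Part \ref{part:two} deduces the theorems from it. Part \ref{part:three} lists some questions left open.

\part{The basic estimate}\label{part:one}

\section{Preliminaries}

\subsection{Basic definitions}

Throughout, $\lambda$ is larger than a universal constant, and
\begin{equation}\label{eq:param}
\eps=\lambda^{-1/4},\qquad N=10^4,\qquad b=\lfloor\sqrt\lambda/N^3\rfloor,\qquad\text{so that}\quad \tfrac12N^{-3}\le\eps^2b\le N^{-3}.
\end{equation}

\textbf{Faces.} The face $(x,y)$ is the square $[x,x+1]\times[y,y+1]$. It is \textbf{covered} if one of its corners is occupied, and otherwise it is \textbf{vacant}, or a \textbf{vacancy}. Tiles cover the faces of a row in pairs, which gives the \textbf{parity rule}: if two vertical lattice lines are at odd distance, and in some row of faces no tile straddles either line, then that row has a vacancy between them.

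\textbf{Connectivity.} In $\Z^2$, \emph{connected} refers to nearest neighbours and \emph{$*$-connected} to $\ell^\infty$-neighbours. In a graph of maximal degree $D$,
\begin{equation}\label{eq:animals}
\#\{\text{connected sets of size $k$ containing a given vertex}\}\le(4D)^{k-1}.
\end{equation}
Indeed, a depth-first tour of a spanning tree has $2(k-1)$ steps, of which $k-1$ go forward.

\subsection{Sticks and windows}

Let $e_1,e_2$ be the standard basis. Call $v\in\Z^2$ a \textbf{V-point} if $v+e_1$ or $v-e_1$ is occupied, and an \textbf{H-point} if $v+e_2$ or $v-e_2$ is occupied. A \textbf{vertical stick} is a vertical lattice segment all of whose lattice points are V-points. A \textbf{horizontal stick} is a horizontal segment of H-points. Sticks need not be maximal.

No site is both a V-point and an H-point, so \emph{a vertical stick never meets a horizontal one}. A V-point is unoccupied, so \emph{no tile straddles a vertical stick}.

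\begin{lem}\label{lem:zip}
Let $M\ge1$ be an integer. If $(x,y)$ is the only vacancy among the faces $\{x-1,x\}\times[y-M,y+M]$, then the line $\{x\}\times\R$ contains a vertical stick of length $M$. The same holds with the axes exchanged.
\end{lem}

\begin{proof}
The corners of the face $(x,y)$ are unoccupied. So the face $(x-1,y)$ is covered from the site $(x-1,y)$ or $(x-1,y+1)$, and by symmetry we may assume the latter. Three corners of the face $(x,y+1)$ are now excluded, so the fourth, $(x+1,y+2)$, is occupied. This excludes three corners of the face $(x-1,y+2)$, so $(x-1,y+3)$ is occupied. The occupied sites continue to alternate between the columns $x\pm1$ up to height $y+M+1$. Thus $(x,y+1),\dots,(x,y+M+1)$ are V-points.
\end{proof}

For integers $p,q\ge1$, a \textbf{$(p,q)$-window} is a lattice translate of $W_{p,q}=[0,Np]\times[0,Nq]$. Its \textbf{core} is the corresponding translate of $[p,(N-1)p]\times[q,(N-1)q]$. A window is \textbf{divided vertically} if a vertical stick joins its bottom to its top through the core, and \textbf{divided horizontally} in the analogous case. Otherwise it is \textbf{undivided}. These events depend only on the sites of the closed window, and they are invariant under the reflections in its two midlines.

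\begin{lem}\label{lem:agree}
If each of the windows $W,W'$ contains the core of the other, then it is impossible that $W$ is divided vertically and $W'$ horizontally.
\end{lem}

\begin{proof}
The two sticks would meet.
\end{proof}

The lemma applies when $W'=W$, when $W'$ is the $(p,q)$-window $W$ shifted by $pe_1$ or $qe_2$, and to the pair $W_{p,q},W_{p+1,q}$ when $p\ge N$.

\section{Chessboard estimates}

\subsection{Finite volume}

For even $n$, let $\mu_n$ be the model on the torus $(\Z/n\Z)^2$. A configuration with $\vac$ vacancies has $(n^2-\vac)/4$ tiles. Hence
\[
\mu_n(E)=Z_n(E)/Z_n,\qquad Z_n(E)=\sum_{\sigma\in E}\eps^{\vac(\sigma)},
\]
where $Z_n$ is the sum over all configurations.

Each constraint involves only the corners of one face. So, given $\sigma$ on two opposite lattice lines of the torus, the two halves are independent and have mirror-image laws. This is reflection positivity through lines of sites, and it has the following standard consequence \cite[Section 4]{FILS}; see also \cite[Theorem 5.8]{Bis}.

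Suppose that $2K$ and $2L$ divide $n$, and cut the torus into a grid of closed $K\times L$ blocks. Repeated reflection in the grid lines copies an event $E$ in one block to every block. Let $\overline E$ be the intersection of these copies.

\begin{prop}[Chessboard estimate]\label{prop:chess}
If $E_1,\dots,E_k$ depend on the sites of $k$ distinct blocks, one block each, then $\mu_n(E_1\cap\dots\cap E_k)\le\prod_{j}\mu_n(\overline{E_j})^{KL/n^2}$.
\end{prop}

\subsection{Infinite volume}

The next lemma is a streamlined form of the argument for \cite[Lemma 3.9]{HP}.

\begin{lem}\label{lem:transfer}
Let $\mu$ be an $m\Z^2$-invariant Gibbs measure, with $m$ even, and let $E$ depend only on the sites of $\{1,\dots,m-1\}^2$. Consider the $j^2$ translates of $E$ by $m\{0,\dots,j-1\}^2$. Suppose that for all large $j$ and all $k$, any $k$ of them occur together with $\mu_{jm}$-probability at most $\beta^k$. Then $\mu(E)\le\beta$.
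\end{lem}

\begin{proof}
Put $n=jm$ and $\Lambda=\{1,\dots,n-1\}^2$. Let $Y$ be the sum of $\lambda^{\#\text{tiles}}$ over configurations on $\{2,\dots,n-2\}^2$. All of these are compatible with every boundary condition outside $\Lambda$, and the torus has at most $6n$ further sites. So a configuration $\xi$ on $\Lambda$ with $|\xi|$ tiles satisfies
\[
\mu(\sigma|_\Lambda=\xi)\le\lambda^{|\xi|}/Y\le(1+\lambda)^{6n}\mu_n(\sigma|_\Lambda=\xi).
\]
Let $X$ count the translates that occur, and let $t>0$. Jensen's inequality and an expansion in powers of $t$ give
\[
(1+t)^{j^2\mu(E)}\le\mu\big((1+t)^X\big)\le(1+\lambda)^{6n}\mu_n\big((1+t)^X\big)\le(1+\lambda)^{6jm}(1+t\beta)^{j^2}.
\]
Letting $j\to\infty$ yields $\mu(E)\log(1+t)\le\log(1+t\beta)$. Now let $t\to0$.
\end{proof}

\section{Undivided windows are rare}

A \textbf{grid} of $(p,q)$-windows consists of the translates of one such window by $Np\Z\times Nq\Z$. This section proves the following bound.

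\begin{prop}[Basic estimate]\label{prop:basic}
Let $\mu$ be a periodic Gibbs measure and $F$ a finite set of faces.
\begin{enumerate}
\item If $G$ is a finite set of faces disjoint from $F$, then
\begin{equation}\label{eq:faces}
\mu(F\text{ vacant},\ G\text{ covered})\le\eps^{|F|}e^{-\eps^2|G|/10}.
\end{equation}
\item If $1\le p,q\le b$ and $W_1,\dots,W_k$ are distinct members of one grid of $(p,q)$-windows, none containing a face of $F$, then
\begin{equation}\label{eq:windows}
\mu(F\text{ vacant},\ W_1,\dots,W_k\text{ undivided})\le\eps^{|F|}e^{-\eps^2kN^2pq/10}.
\end{equation}
\end{enumerate}
\end{prop}

Until the last step we work on the torus, with $n$ a large multiple of $2Npq$.

\subsection{Independent columns}

As in \cite[Section 4.1]{HP}, we bound $Z_n$ from below by allowing tiles only at odd $x$. The $n/2$ columns are then independent, and two consecutive unoccupied sites in a column create two vacancies. The transfer matrix $\left(\begin{smallmatrix}\eps^2&1\\1&0\end{smallmatrix}\right)$ has real eigenvalues, one of which is at least $1+\eps^2/2$. Since $n$ is even,
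\begin{equation}\label{eq:lower}
Z_n\ge(1+\eps^2/2)^{n^2/2}\ge e^{\eps^2n^2/5}.
\end{equation}

\subsection{Scanning along diagonals}

Call the lower left face of a tile its \textbf{anchor}. A face $f$ is \textbf{open} if none of $f-e_1$, $f-e_2$, $f-e_1-e_2$ is an anchor. Thus the open faces are exactly the anchors and the vacancies. Put $d=e_1-e_2$. Tiles anchored at $f$ and $f+d$ would overlap, so
\begin{equation}\label{eq:crowd}
\text{if $f$ and $f+d$ are both open, then one of them is vacant.}
\end{equation}
An open face $f$ is \textbf{crowded} if $f+d$ or $f-d$ is open. A \textbf{seed} is a vacancy that is not crowded.

\begin{lem}\label{lem:code}
\leavevmode
\begin{enumerate}
\item Every seed $f$ can be given a \textbf{partner} $f^*\in\{f+e_1,f+e_2\}$, which is vacant and is not a seed, so that distinct seeds have distinct partners.
\item At most $3^{4n}8^{\vac}$ configurations have a given set of seeds and exactly $\vac$ vacancies.
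\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be a seed. None of $f$, $f-e_1$, $f-e_2$ is an anchor, since $f$ is vacant. Neither of $f\pm d$ is an anchor, since neither is open. It follows that $f+e_1$ and $f+e_2$ are open. They differ by $d$, so both are crowded, and by \eqref{eq:crowd} one of them is vacant. Take it as $f^*$. Two seeds with the same partner would differ by $\pm d$, and so would be crowded.

(2) Index the faces by $\{0,\dots,n-1\}^2$. For each of the at most $4n$ faces on the border of this square, record whether it is an anchor, a vacancy or neither. Reconstruct the other faces in increasing order of $x+y$.

On reaching a diagonal we know all anchors on earlier diagonals. Hence we know which faces of the present diagonal are open, and therefore which of its non-border faces are crowded. An open face that is not crowded is an anchor unless it is a seed. For a crowded face, read one bit to learn whether it is an anchor. By \eqref{eq:crowd}, every crowded face is a vacancy or differs from one by $\pm d$. So $3\vac$ bits suffice.
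\end{proof}

\subsection{Configurations with no divided window}

\begin{lem}\label{lem:count}
Let $1\le p,q\le b$, and let $E$ be the event that all windows of a given grid of $(p,q)$-windows are undivided. Then $Z_n(E)\le2\cdot3^{4n}e^{\eps^2n^2/20}$.
\end{lem}

\begin{proof}
We may assume that the grid contains $W_{p,q}$. Put $M=2Nb$. Define the margin $U$ as the set of faces $(x,y)$ with $\operatorname{dist}(x,Np\Z)<p$ or $\operatorname{dist}(y,Nq\Z)<q$. Then $|U|\le4n^2/N$.

Call two distinct faces \emph{linked} if they differ by at most $2$ in one coordinate and by at most $2M$ in the other. This defines a graph of degree $D\le50M$. For a set $S$ of faces, let $\iota(S)$ be the number of its members that lie outside $U$ and are linked to no other member. We claim that on $E$ the set $S$ of seeds satisfies
\begin{equation}\label{eq:excess}
\vac\ge2|S|+\iota(S)/2.
\end{equation}

Let $f=(x,y)$ be a seed counted by $\iota(S)$. Define its \emph{arm} as
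\[
\{x-1,x\}\times[y-M,y+M]\ \text{ if }f^*=f+e_1,\qquad [x-M,x+M]\times\{y-1,y\}\ \text{ if }f^*=f+e_2.
\]
The arm does not contain $f^*$. Since $f\notin U$, a stick of length $M$ on the line $\{x\}\times\R$ or $\R\times\{y\}$ would divide a window of the grid. So by Lemma \ref{lem:zip} the arm contains a vacancy $g\ne f$. This $g$ is neither a seed nor the partner of a seed, because that seed would be linked to $f$.

Two seeds whose arms are parallel and intersect are linked. Hence each $g$ is obtained from at most two seeds $f$. Adding these vacancies to the $2|S|$ seeds and partners proves \eqref{eq:excess}.

As $8\eps\le1/2$, Lemma \ref{lem:code} and \eqref{eq:excess} give
\[
Z_n(E)\le2\cdot3^{4n}\sum_Sw(S),\qquad w(S)=(8\eps)^{2|S|+\iota(S)/2}.
\]
The weight $w$ factorizes over the components of $S$ in the graph of links. So $\sum_Sw(S)\le\exp\big(\sum_Kw(K)\big)$, where $K$ runs over the nonempty connected sets of that graph. Put $r=4D(8\eps)^2$. By \eqref{eq:param}, $r\le25600/N^2$, and so $r/(1-r)\le3/N$. We sum separately over singletons in $U$, other singletons, and larger sets, using \eqref{eq:animals} for the last:
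\[
\sum_Kw(K)\le(8\eps)^2n^2\Big(\frac4N+\sqrt{8\eps}+\frac r{1-r}\Big)\le64\eps^2n^2\Big(\frac7N+\sqrt{8\eps}\Big)\le\frac{\eps^2n^2}{20}.\qedhere
\]
\end{proof}

\subsection{Proof of the basic estimate}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
Lemma \ref{lem:code} with $\vac=0$, Lemma \ref{lem:count} and \eqref{eq:lower} show that for large $n$
\[
\mu_n(\text{all faces vacant})\le\eps^{n^2},\qquad\mu_n(\text{all faces covered})\le e^{-\eps^2n^2/10},\qquad\mu_n(E)\le e^{-\eps^2n^2/10},
\]
with $E$ as in Lemma \ref{lem:count}. The chessboard estimate with $1\times1$ blocks now gives \eqref{eq:faces} for $\mu_n$.

Next use the windows of the grid as blocks. An undivided window contributes a factor at most $e^{-\eps^2N^2pq/10}$. A window containing $s$ faces of $F$ contributes at most $\eps^s$, by \eqref{eq:faces} applied to the reflected copies of those faces. This gives \eqref{eq:windows} for $\mu_n$.

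Finally, take either event, and choose a multiple $m$ of $2Npq$ such that $\mu$ is $m\Z^2$-invariant (with $p=q=1$ in the first case). After enlarging $m$ and translating, the event depends only on $\{1,\dots,m-1\}^2$. An intersection of $k$ of its translates by $m\Z^2$ is an event of the same form, whose bound is the $k$-th power of the original one. Lemma \ref{lem:transfer} completes the proof.
\end{proof}

\part{The periodic Gibbs measures}\label{part:two}

\section{The Peierls argument}

\subsection{Good cells}

Let $a\ge N$ be a large even universal constant, to be fixed below. We take $\lambda$ large after fixing $a$; in particular $b\ge a$. Put $h=ab$.

The \textbf{cells} are the translates of $[0,a]\times[0,h]$ by $a\Z\times h\Z$, and we identify the set of cells with $\Z^2$. For a cell $Q$, let $Q^+$ and $Q^*$ be the unions of the cells within $\ell^\infty$-distance $2N$ and $2$ of $Q$, respectively. The \textbf{standard windows} are the translates of $W_{a,b}$ by $a\Z\times b\Z$. A cell $Q$ is \textbf{bad} if $Q^+$ contains one of the following \textbf{defects}, and \textbf{good} otherwise:
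\begin{itemize}
\item[(D1)] an undivided standard window;
\item[(D2)] four vacancies within four consecutive rows of faces;
\item[(D3)] a column of $h$ covered faces running from the bottom to the top of a cell.
\end{itemize}

\begin{lem}\label{lem:types}
A good cell $Q$ has exactly one of the following three \textbf{types}.
\begin{itemize}
\item Type $\hor$: all standard windows in $Q^+$ are divided horizontally.
\item Type $i\in\{0,1\}$: all standard windows in $Q^+$ are divided vertically, and all sticks dividing them lie at $x\equiv i\pmod2$.
\end{itemize}
Adjacent good cells have the same type. If $Q$ has type $i$, then no site of $Q^*$ with $x\equiv i\pmod 2$ is occupied.
\end{lem}

\begin{proof}
By Lemma \ref{lem:agree} and the absence of (D1), all standard windows in $Q^+$ are divided in the same direction. Suppose that it is vertical. Two sticks that divide equal or neighbouring windows run through at least four common rows of faces. If they had different parities, the parity rule would produce (D2). So all the sticks have one parity $i$. The sets $Q^+$ of adjacent cells share a standard window, so the types of adjacent good cells agree.

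Now let $(x,y)\in Q^*$ be occupied, with $x\equiv i$. The two rows of faces met by its tile are crossed by a dividing stick in $Q^+$ on the left of the tile, and by another on the right. The sides of the tile lie at $x\pm1\not\equiv i$. The parity rule gives a vacancy in each of the two rows on each side, which is (D2).
\end{proof}

\subsection{Bad cells are rare}

Let $\cB$ be the set of bad cells, and put $\eta=10^{-4}$.

\begin{prop}\label{prop:rare}
There is a universal $\delta\in(0,1)$ such that the following holds if $a$, and then $\lambda$, are large enough. For every periodic Gibbs measure $\mu$, finite set of faces $F$ and finite set of cells $\cS$,
\[
\mu(F\text{ vacant},\ \cS\subset\cB)\le(\eps/\delta)^{|F|}\eta^{|\cS|}.
\]
\end{prop}

\begin{proof}
The standard windows form $N^2$ grids. Sorting the defects (D1) by their grid, we have $\kappa=N^2+2$ kinds of defect. Put $\ell=4N+1$, and define $\delta$ by $2\kappa\,\delta^{1/(\kappa\ell^2)}=\eta$.

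Give a possible defect the \emph{cost} $\eps^4$ in case (D2), and $e^{-\eps^2h/10}$ in cases (D1) and (D3). By Proposition \ref{prop:basic}, if some defects are of one kind and share no faces with each other or with $F$, then the probability that they all occur and $F$ is vacant is at most $\eps^{|F|}$ times the product of their costs.

By \eqref{eq:param}, the total cost of the possible defects of one kind in $Q^+$ is at most
\[
\ell^2a\,e^{-a/(20N^3)}\quad\text{for (D1) and (D3)},\qquad\quad \ell h(4\ell a)^4\eps^4\le4^4\ell^5a^5\eps^2\quad\text{for (D2)}.
\]
Both are at most $\delta$ if $a$, and then $\lambda$, are large.

If $\cS$ is empty, use \eqref{eq:faces}. Otherwise choose at least $|\cS|/\ell^2$ cells of $\cS$ that are congruent modulo $\ell$. Their sets $Q^+$ share no faces. Discard those cells, at most $|F|$ in number, for which $Q^+$ contains a face of $F$. If $\cS\subset\cB$, then at least $s=(|\cS|/\ell^2-|F|)/\kappa$ of the remaining cells have defects of one common kind. A union bound over the kind, the set of these cells and the positions of the defects bounds the probability by
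\[
\kappa\,2^{|\cS|}\eps^{|F|}\delta^{s}\le(\eps/\delta)^{|F|}\eta^{|\cS|}.\qedhere
\]
\end{proof}

\subsection{Contours}

We use the following fact; see \cite[Lemma 2]{Tim}.

\begin{lem}\label{lem:timar}
If $K\subset\Z^2$ is connected, finite or not, and $H$ is a component of $\Z^2\setminus K$, then the set $\partial H$ of points of $H$ adjacent to $K$ is $*$-connected.
\end{lem}

A \textbf{contour} is a finite $*$-connected subset of $\Z^2$. It is \textbf{around} each point of its bounding box. By \eqref{eq:animals}, at most $(2k-1)^232^{k-1}\le128^k$ contours of size $k$ are around a given point.

\begin{lem}\label{lem:peierls}
Let $\cB\subset\Z^2$ be any random set with $\PP(\cS\subset\cB)\le(2\eta)^{|\cS|}$ for all finite $\cS$. Then for $z\in\Z^2$ and $r\ge1$,
\begin{equation}\label{eq:peierls}
\PP(\cB\text{ contains a contour around $z$ of size at least }r)\le10^{-r}.
\end{equation}
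Almost surely $\Z^2\setminus\cB$ has a unique infinite component $I$, and every component of $\Z^2\setminus I$ (a \textbf{hole}) lies in the bounding box of a contour contained in $\cB$. In particular, $\PP(z\in I)\ge9/10$.
\end{lem}

\begin{proof}
The probability in \eqref{eq:peierls} is at most $\sum_{k\ge r}(256\eta)^k\le10^{-r}$. Consequently $\cB$ almost surely has no infinite $*$-connected subset.

Suppose that all components of $\Z^2\setminus\cB$ are finite. For an integer $r\ge1$, let $K$ be the union of $[-r,r]^2\cap\Z^2$ with the components that meet or are adjacent to it. Let $H$ be the infinite component of $\Z^2\setminus K$. Then $\partial H\subset\cB$ is a contour around $0$ of size at least $r$. Since $r$ is arbitrary, this has probability zero.

So an infinite component $I$ exists. For a component $H$ of $\Z^2\setminus I$, the set $\partial H\subset\cB$ is $*$-connected, hence finite. It separates the rest of $H$ from the infinite set $I$. Therefore $H$ is finite, and it has the same bounding box as $\partial H$. Uniqueness of $I$ follows.
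\end{proof}

By Proposition \ref{prop:rare}, the lemma applies to the bad cells under any periodic Gibbs measure. By Lemma \ref{lem:types}, all cells of $I$ have the same type.

\section{Four phases}

For $i\in\{0,1\}$, let $\Omega_i$ be the event that there is an infinite connected set of cells of type $i$. Let $\Omega_i'$ be its image under $(x,y)\mapsto(y,x)$. These four events are tail events and are $h\Z^2$-invariant. Conditioning a Gibbs measure on a tail event of positive probability gives a Gibbs measure \cite[Theorem 7.7]{Geo}. So conditioning a periodic Gibbs measure on a Boolean combination of the four events gives a periodic Gibbs measure.

\subsection{The four events are exhaustive}

\begin{prop}\label{prop:four}
Every periodic Gibbs measure gives probability $1$ to $\Omega_0\cup\Omega_1\cup\Omega_0'\cup\Omega_1'$.
\end{prop}

\begin{proof}
Otherwise conditioning gives a periodic Gibbs measure $\mu$ under which none of the four events occurs. The cells of $I$ then have type $\hor$, so $W_{a,b}$ is divided horizontally with probability at least $9/10$. The same argument for the mirror image of $\mu$ shows that $W_{b,a}$ is divided vertically with probability at least $9/10$.

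When both happen, Lemma \ref{lem:agree} forces one of the windows
\[
W_{a,b},\ W_{a+1,b},\ \dots,\ W_{b,b},\ W_{b,b-1},\ \dots,\ W_{b,a}
\]
to be undivided. By \eqref{eq:windows} and \eqref{eq:param}, this has probability at most $2\sum_{p\ge a}e^{-p/(20N)}$. For large $a$ this is less than $8/10$, a contradiction.
\end{proof}

The constant $a$ is fixed from now on.

\subsection{Misplaced tiles cost four vacancies}

\begin{prop}\label{prop:offset}
There is a universal $C_1$ such that, if $\mu$ is a periodic Gibbs measure with $\mu(\Omega_i)=1$, then $\mu(\sigma(u)=1)\le C_1\lambda^{-1}$ whenever $x_u\equiv i\pmod2$.
\end{prop}

\begin{proof}
Fix a cell $Q$ containing $u$, and suppose that $u$ is occupied. By Lemma \ref{lem:types}, $Q$ lies in a hole. This hole is inside the bounding box of a contour $\Gamma\subset\cB$, say of size $k$. So one of the $k$ cells directly to the right of $Q$ has type $i$.

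Follow either of the two rows of faces of $T_u$ to the right. Until the first vacancy, the row is covered by abutting tiles, all centred at $x\equiv i$. By Lemma \ref{lem:types} such tiles cannot reach across a cell of type $i$. So a vacancy occurs within $(k+1)a$ faces. The same holds to the left.

We have found a vacant set $F$ of four faces, for which there are at most $((k+1)a)^4$ possibilities. Summing Proposition \ref{prop:rare} over $\Gamma$ and $F$,
\[
\mu(\sigma(u)=1)\le\sum_{k\ge1}128^k\big((k+1)a\big)^4(\eps/\delta)^4\eta^k=C_1\eps^4.\qedhere
\]
\end{proof}

\section{Uniqueness within a phase and decay of correlations}

\subsection{Disagreement percolation}

Let $\sigma,\sigma'$ be independent samples from Gibbs measures $\mu,\mu'$, and let $\Delta=\{v:\sigma(v)\ne\sigma'(v)\}$. A \textbf{cluster} is a $*$-connected component of $\Delta$. Write $u\leftrightarrow B$ if $u$ lies in a cluster that meets $B$. The next lemma goes back to \cite{vdB,vdBS}; the form used here is that of \cite[Section 8.1]{HP}.

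\begin{lem}\label{lem:swap}
If all clusters are almost surely finite, then $\mu=\mu'$ and this measure is extremal. Moreover, for $\varphi,\psi,A,B$ as in Theorem \ref{thm:main},
\[
|\Cov_\mu(\varphi,\psi)|\le2\sum_{u\in A}\PP(u\leftrightarrow B).
\]
\end{lem}

\begin{proof}
Let $A$ be finite and let $K$ be the union of the clusters that meet $A$. Exchanging $\sigma$ and $\sigma'$ on $K$ preserves their joint law. Indeed, for each finite $\Lambda$, the event $K=\Lambda$ is invariant under the exchange on $\Lambda$, and it forces agreement at all $*$-neighbours of $\Lambda$ outside $\Lambda$. Given the pair outside $\Lambda$, with such agreement, the two restrictions to $\Lambda$ are independent and identically distributed.

Let $\tilde\sigma$ be the first configuration after the exchange. It has law $\mu$ and equals $\sigma'$ on $A$. As $A$ is arbitrary, $\mu=\mu'$. Also $\tilde\sigma=\sigma$ on $B$ unless $K$ meets $B$. Hence
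\[
|\Cov_\mu(\varphi,\psi)|=\big|\EE\big[\varphi(\sigma')(\psi(\tilde\sigma)-\psi(\sigma))\big]\big|\le2\PP(K\cap B\ne\emptyset).
\]
This proves the bound for finite $A$, and martingale convergence extends it to all $A$. Finally, let $\psi$ be the indicator of a tail event and $B$ the complement of a growing box. The bound shows that the tail event is independent of every local event, so it is trivial.
\end{proof}

\subsection{Disagreement clusters are small}

\begin{prop}\label{prop:clusters}
Let $\mu,\mu'$ be periodic Gibbs measures with $\mu(\Omega_i)=\mu'(\Omega_i)=1$. Then, for all $u\in\Z^2$ and $B\subset\Z^2$,
\begin{align}
\PP(u\leftrightarrow B)&\le C\sup_{v\in B}e^{-c|x_u-x_v|-c|y_u-y_v|/\sqrt\lambda},\label{eq:far}\\
\PP\big(u\leftrightarrow\{v:x_v\ne x_u\}\big)&\le C/\sqrt\lambda.\label{eq:near}
\end{align}
In particular, all clusters are almost surely finite.
\end{prop}

\begin{proof}
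If two vertically adjacent sites lie in $\Delta$, then each of $\sigma,\sigma'$ occupies one of them. Therefore
\begin{equation}\label{eq:run}
\text{a face whose two left corners lie in $\Delta$ is covered in both $\sigma$ and $\sigma'$.}
\end{equation}

\emph{Proof of \eqref{eq:far}.} By independence and Proposition \ref{prop:rare}, the set of cells that are bad in $\sigma$ or in $\sigma'$ satisfies the hypothesis of Lemma \ref{lem:peierls}. Let $I$ be the infinite component of its complement. All cells of $I$ have type $i$ in both configurations.

Suppose that a cluster contains a site $(x,y)$ of a cell $Q\in I$. By Lemma \ref{lem:types}, $\Delta$ has no site in $Q^*$ in a column of parity $i$. Thus $x\not\equiv i$, and the columns $x\pm1$ are free of disagreement in $Q^*$. As there is no defect (D3), the column of faces just right of $x$ contains a vacancy of $\sigma$ in the row of cells above $Q$, and another in the row of cells below. By \eqref{eq:run}, the cluster lies in a vertical segment of length $3h$.

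Put $r=\inf_{v\in B}\max\{|x_u-x_v|/a,\ |y_u-y_v|/h\}$. If $r>3$ and $u\leftrightarrow B$, then the cluster of $u$ meets no cell of $I$. The closed cells that it meets form a connected set, since any two $*$-neighbours lie in a common cell. So they all lie in one hole. Hence a contour of bad cells, of size at least $r$, is around a fixed cell containing $u$. By \eqref{eq:peierls}, $\PP(u\leftrightarrow B)\le10^{3-r}$ for every value of $r$. This gives \eqref{eq:far}, because $h\le a\sqrt\lambda$.

\emph{Proof of \eqref{eq:near}.} If $x_u\equiv i$, then $\PP(u\in\Delta)\le2C_1\eps^4$ by Proposition \ref{prop:offset}. Suppose that $x_u\not\equiv i$. Follow a path in $\Delta$ from $u$ until it first leaves its column, stepping from $(x_u,t)$ to a site $w$. Given $t$, there are six possibilities for $w$, all with $x_w\equiv i$. One of the two configurations occupies $w$. By \eqref{eq:run}, the \emph{other} one covers the $|t-y_u|$ faces to the right of the segment from $u$ to $(x_u,t)$. By independence, Proposition \ref{prop:offset} and \eqref{eq:faces}, the probability is at most
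\[
\sum_{t\in\Z}12\,C_1\eps^4e^{-\eps^2|t-y_u|/10}\le C\eps^2.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}

\subsection{Classification and invariance}

Call a periodic Gibbs measure \textbf{pure} if it gives probability $1$ to one of $\Omega_0,\Omega_1,\Omega_0',\Omega_1'$. By Lemma \ref{lem:swap}, Proposition \ref{prop:clusters} and symmetry, each of the four events carries at most one pure measure, and pure measures are extremal.

By Proposition \ref{prop:four} and conditioning, every periodic Gibbs measure is a convex combination of pure ones, and every extremal one is itself pure. So the pure measures are exactly the extremal periodic Gibbs measures, and the symmetries of $\Z^2$ permute them. At least one exists, since any subsequential limit of $\mu_n$ is a periodic Gibbs measure.

Consider four classes of sites: even columns, odd columns, even rows and odd rows. Call a class \textbf{depleted} if each of its sites is occupied with probability at most $C_1\lambda^{-1}$. For a pure measure on $\Omega_i$, the columns of parity $i$ are depleted by Proposition \ref{prop:offset}.

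No other class is depleted for this measure. Indeed, with probability at least $9/10$ the window $W_{a,b}$ is divided by a vertical stick at $x\equiv i$. The stick has V-points at heights $0$ and $1$. So at each of these two heights, some site with $x\not\equiv i$ and $0\le x\le Na$ is occupied with probability at least $9/(10(Na+1))$, which exceeds $C_1\lambda^{-1}$.

Thus a pure measure has exactly one depleted class, and this class determines it. The symmetries of $\Z^2$ act transitively on the four classes, so there are exactly four pure measures. Let $\mu=\mu_{(\ver,0)}$ be the one whose even columns are depleted. It is carried by $\Omega_0$, and the other three are $\mu_{(\ver,1)}$, $\mu_{(\hor,0)}$ and $\mu_{(\hor,1)}$. Translations by $2\Z\times\Z$ preserve the even columns, and hence preserve $\mu$. This proves item 1 of Theorem \ref{thm:main}.

\subsection{Correlations}

Let $\beta_1(u,v)$ be the exponential in \eqref{eq:far}, and let $\beta_2(u,v)=(1/\sqrt\lambda)^{\mathbf 1_{x_u\ne x_v}}$. By Proposition \ref{prop:clusters}, $\PP(u\leftrightarrow B)\le C\sup_{v\in B}\beta_j(u,v)$ for both $j=1$ and $j=2$. For each $u$, split $B$ in two according to which $\beta_j(u,v)$ is smaller. Lemma \ref{lem:swap} then gives
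\[
|\Cov_\mu(\varphi,\psi)|\le\sum_{u\in A}\sup_{v\in B}C'\min\{\beta_1(u,v),\beta_2(u,v)\}
\]
for a universal $C'$. Define $\alpha$ with the constant $C'$. Then $C'\min\{\beta_1,\beta_2\}=\alpha$, except at pairs where $\alpha=1$. If $A\times B$ contains such a pair, then \eqref{eq:decay} holds because $|\Cov_\mu(\varphi,\psi)|\le1$. This proves item 3.

\subsection{Densities}

Let $\rho_0$ and $\rho_1$ be the occupation probabilities in even and odd columns, and let $\theta$ be the probability that the face $(1,0)$ is vacant. At most one corner of a face is occupied, so
\[
2\rho_0+2\rho_1=1-\theta.
\]
By \eqref{eq:faces}, $\theta\ge1-e^{-\eps^2/10}$. If the face $(1,0)$ is vacant, then the face $(0,0)$ is either vacant or covered from the even column $x=0$. Hence $\theta\le\eps^2+2\rho_0$. Since $\rho_0\le C_1\eps^4$, we obtain $\rho_1=\frac12-\Theta(\lambda^{-1/2})$.

By item 3, the sites $(-1,0)$ and $(1,0)$ are both occupied with probability at least $\rho_1^2-C/\sqrt\lambda\ge1/5$. Replacing their two tiles by $T_{(0,0)}$ is always permitted, and it multiplies the weight by $\lambda^{-1}$. The Gibbs property gives $\rho_0\ge\lambda^{-1}/5$. This proves item 2 and completes the proof of Theorem \ref{thm:main}.

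Finally, a Gibbs measure with the properties in Theorem \ref{thm:main} is periodic and extremal, hence pure. For large $\lambda$, item 2 excludes the other three pure measures. Every periodic Gibbs measure is a convex combination of the four pure ones, and the converse is immediate. This proves Theorem \ref{thm:main2}.\qed

\part{Concluding remarks}\label{part:three}

\section{Open questions}

\textbf{Neighbouring columns.} Hadas and Peled predict that $\Cov(\sigma(1,0),\sigma(3,0))$ has order $\lambda^{-1/2}$ under $\mu_{(\ver,0)}$ \cite[Remark 9.4]{HP}. Theorem \ref{thm:main} gives the upper bound. We do not prove a matching lower bound.

\textbf{Other measures and other tiles.} Periodicity is used in Lemma \ref{lem:transfer}, so the proof says nothing about non-periodic Gibbs measures. Reflection positivity is used in Proposition \ref{prop:chess}, and it is not available for $k\times k$ squares with $k\ge3$. Both questions are raised in \cite[Section 10]{HP}, and neither is settled here.

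\end{document}
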